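\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{open}{Open Problem}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cN}{\mathcal N}
\newcommand{\sI}{\mathscr I}
\newcommand{\sJ}{\mathscr J}
\newcommand{\kp}{\mathfrak p}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Triple point spaces in arbitrary corank]{Triple point spaces of finite holomorphic maps\\ of arbitrary corank}
\author{Claude}
\date{Autonomous unpublished manuscript}

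\begin{abstract}
We give explicit generators for the ideal of the triple point space $D^3(f)$ of every finite germ $f\colon(\C^n,0)\to(\C^{n+1},0)$, and for the ideals of $D^3(f)$ and $D^4(f)$ of every finite germ $f\colon(\C^n,0)\to(\C^n,0)$. Nothing is assumed on the corank of $f$ or on the dimension of its multiple point spaces, and no stable unfolding has to be computed. We also show that $D^3(f)$ is always Cohen-Macaulay in the equidimensional case, and that for stable germs into $\C^{n+1}$ its normalization has rational singularities.
\end{abstract}

\maketitle

\section*{Introduction}

The subject of this paper is the equations of the multiple point spaces $D^k(f)$ of a finite map germ $f\colon(\C^n,0)\to(\C^p,0)$. Building on Gaffney \cite{Ga}, Nu\~no-Ballesteros and Pe\~nafort-Sanchis \cite{NP} showed that these spaces are determined by two requirements: they are the closures of the strict multiple points when $f$ is stable, and they commute with unfoldings. This description gives no formula. One has to find a stable unfolding, which may have very many parameters, and then compute a saturation and a radical.

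Mond \cite{Mo} gave formulas for $k=2$, and for all $k$ when $f$ has corank 1; the theory of Marar and Mond \cite{MM} rests on them. Open Problem 2 of \cite{NP} asks for explicit generators when $k\geq3$ and the corank is at least 2. Equations are known for related spaces: Kleiman's iterated spaces, which live in blowups \cite{Kl,NP2}, and the target multiple point spaces when $p=n+1$ \cite{MP,NPV}. They do not provide the ideal of $D^k(f)$. The lack of divided differences in higher corank is also one of the obstacles listed in recent work on Mond's conjecture \cite{Ri}.

We solve the problem, for every $n$ and every corank, in the following cases:
\begin{enumerate}
\item $p=n+1$ and $k=3$ (Theorem \ref{main}),
\item $p=n$ and $k=3$ (Theorem \ref{main}),
\item $p=n$ and $k=4$ (Corollary \ref{quadruple}).
\end{enumerate}
For triple points, one replaces $f$ by a quadratic map $q$ which agrees with it at the three points. The maximal minors of $dq$ vanish at the midpoints of the sides of the triangle, and Mond's construction applied to these minors gives further equations. This is enough when $p=n$. When $p=n+1$ one more family is needed, and it comes from an integral identity (Lemma \ref{identity}). Quadruple points follow from a formula, valid for all $k$, which expresses $D^{k+1}$ of an equidimensional germ through $D^k$ of a family of germs into $\C^{n+1}$ (Theorem \ref{iteration}). It is a version in arbitrary corank of the principle of iteration \cite{Kl,AM}.

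The last two sections concern the singularities of $D^3(f)$ and the limits of the method. For triple points and $p\leq n+1$, we settle Open Problem 1 of \cite{NP}, on the Cohen-Macaulay property. We do not solve Open Problem 2 when $k\geq 3$ and $k+p-n\geq5$. We show that, already for $k=3$, a solution for all $p$ would have to describe a module of Koszul cycles of generic quadrics.

The proofs use the blowup of the diagonal, as in Ronga \cite{Ro} and Kleiman \cite{Kl}, and the geometric technique of Kempf, Lascoux and Weyman \cite{We}, which Fukui and Weyman \cite{FW} applied to Thom-Boardman strata. The last family of generators is analogous to the Sylvester forms of elimination theory \cite{Jo}.

\section{Preliminaries}

We assume $2\leq n\leq p$ and write $W=\C^n$, $E=\C^p$. Points of $W^k$ are written $x=(x_1,\dots,x_k)$, with $x_i\in W$. For a symmetric bilinear map $B$, we put $B(z)=B(z,\cdot)$. The ideal of $n\times n$ minors of a matrix $N$ is $I_n(N)$.

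A \emph{family} $f_s$, $s\in(\C^r,0)$, is a deformation of a finite germ $f_0$. We denote by $D^k(f_s)\subseteq\C^r\times W^k$ the multiple point space of the unfolding $(s,f_s)$, and by $I^k(f_s)$ its ideal. A single germ is the case $r=0$. By \cite{NP}, these spaces are characterized by:
\begin{itemize}
\item[M1.] If the unfolding is stable, then $D^k(f_s)$ is the reduced closure of the set of \emph{strict} $k$-multiple points, where the $x_i$ are distinct and have the same image.
\item[M2.] The formation of $D^k$ commutes with setting parameters equal to zero.
\end{itemize}

We will use the following results.
\begin{itemize}
\item[(F1)] For a generic $p\times n$ matrix $N$ and a generic vector $\zeta$, the ideal $\langle N\zeta\rangle+I_n(N)$ defines a normal variety of codimension $p$ \cite{DS}. By Cramer's rule, its intersection with $\langle\zeta\rangle$ is $\langle N\zeta\rangle$.
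\item[(F2)] (Bott's theorem \cite[Ch.~4]{We}.) Let $\cQ=W/\cO(-1)$ on the space of lines $\PP(W)$, and let $\lambda=(\lambda_1,\dots,\lambda_{n-1})$ be a partition. The nonzero groups $H^i(S_\lambda\cQ\otimes\cO(-m))$ are irreducible $GL(W)$-modules. We have $H^0\neq0$ if and only if $\lambda_{n-1}\geq m$. For $1\leq i\leq n-1$, we have $H^i\neq0$ if and only if $\lambda_{n-1-i}\geq m-i>\lambda_{n-i}$, where $\lambda_0=\infty$.
\item[(F3)] If $p$ functions $g$ on a smooth variety define a subscheme of codimension $n$, then their Koszul homology vanishes in degrees $>p-n$, and equals $\mathscr Ext^n(\cO/\langle g\rangle,\cO)$ in degree $p-n$ \cite[\S1.6]{BH}.
\item[(F4)] Let $\pi\colon K'\to K$ be a proper birational map of varieties with $R\pi_*\cO_{K'}=\cO_K$. If $K'$ has rational singularities, then so has $K$. Rational singularities are normal and Cohen-Macaulay \cite[\S5.1]{KM}.
\item[(F5)] Let $A=\Lambda\{y_1,\dots,y_n\}/\langle g_1,\dots,g_n\rangle$ be finite and free over a local analytic algebra $\Lambda$. Write $g(y)-g(y')=a(y',y)(y-y')$ and $b=\det a\in A\otimes_\Lambda A$. Then $\ell\mapsto(1\otimes\ell)(b)$ is an isomorphism $\Hom_\Lambda(A,\Lambda)\to A$ \cite[\S3]{SS}.
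\end{itemize}

\subsection*{Matrices with a kernel vector}
All sheaf cohomology below is algebraic. Let
$$Y=\{([w],\alpha)\in\PP(W)\times\Hom(W,E)\mid\alpha w=0\}.$$
Local sections of $\cO(m)$ are treated as functions homogeneous of degree $m$ in $w$. We write $\alpha_j$ for the rows of $\alpha$, and $\alpha_I$ for a set of $n-1$ rows. The equality $\det(\xi;\alpha_I)=\omega_I\,\xi(w)$, for $\xi\in W^*$, defines a section $\omega_I\in H^0(Y,\cO(-1))$.

Let $C$ be a constant $(n-2)\times p$ matrix. The bivector $\xi\wedge\eta\mapsto\det(\xi;\eta;C\alpha)$ has zero exterior product with $w$. Hence, on the open sets of some cover of $Y$, there are sections $z_a$ of $W\otimes\cO(-1)$ such that
\begin{equation}\label{za}
\det(\xi;\eta;C\alpha)=(\xi\wedge\eta)(w,z_a),\qquad z_b-z_a=\epsilon_{ab}\,w.
\end{equation}
For $\xi\in W^*$, we obtain classes
$$\epsilon_C=[\epsilon_{ab}]\in H^1(Y,\cO(-2)),\qquad\gamma_{C,\xi}=[\epsilon_{ab}\,\xi(z_a+z_b)]\in H^1(Y,\cO(-3)).$$
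The second cochain, multiplied by $\xi(w)$, is $\xi(z_b)^2-\xi(z_a)^2$. It is therefore a cocycle, and its class does not depend on the $z_a$.

\begin{lem}\label{cohomology}
\begin{enumerate}
\item $H^i(Y,\cO(m))=H^i(Y,\cQ(m))=0$ for $i>0$ and $m\geq-i$.
\item The $\C[\alpha]$-modules $H^0(Y,\cO(-1))$, $H^1(Y,\cO(-2))$ and $H^1(Y,\cO(-3))$ are generated by the $\omega_I$, the $\epsilon_C$ and the $\gamma_{C,\xi}$, respectively.
\end{enumerate}
\end{lem}

\begin{proof}
$Y$ is the total space of $\Hom(\cQ,E)$. By the Cauchy formula, the direct image of $\cO_Y$ on $\PP(W)$ is $\bigoplus_\lambda S_\lambda E^*\otimes S_\lambda\cQ$. Thus (1) follows from (F2) and Pieri's rule.

By (F2), each module in (2) is a sum of irreducible $GL(E)\times GL(W)$-modules, one for each $\lambda$ satisfying, respectively,
$$\lambda_{n-1}\geq1;\qquad\lambda_{n-2}\geq1,\ \lambda_{n-1}=0;\qquad\lambda_{n-2}\geq2,\ \lambda_{n-1}\leq1.$$
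The submodules generated by the given classes are stable under this group. It is enough to find in them a nonzero $GL(E)$-highest weight vector of each of these weights.

Let $\Delta_i$ be the leading principal $i\times i$ minor of $\alpha$. In the first case, take $\omega_{\{1,\dots,n-1\}}$ times the monomials in $\Delta_1,\dots,\Delta_{n-1}$. In the other two, let $C$ select the first $n-2$ rows and consider
$$\epsilon_C,\qquad\gamma_{C,e_n^*},\qquad\gamma'=\sum_i\alpha_{n-1,i}\,\gamma_{C,e_i^*}.$$
These classes are unchanged when a multiple of a row of $\alpha$ is added to a later row; for $\gamma'$ this holds because $\alpha_j(z_a)=0$ for $j\leq n-2$. Their weights are $(1^{n-2})$, $(2^{n-2})$ and $(2^{n-2},1)$. Multiplying them by monomials in $\Delta_1,\dots,\Delta_{n-2}$, we reach all the required weights.

To see that the products are nonzero, restrict them to the subvariety $Y'\subseteq Y$ where $w\in\langle e_{n-1},e_n\rangle$ and the rows of $\alpha$ are
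$$e_1^*,\ \dots,\ e_{n-2}^*,\ \kappa(w_{n-1}e_n^*-w_ne_{n-1}^*),\ 0,\ \dots,\ 0.$$
This is a line bundle over $\PP^1$, and $H^1(Y',\cO(m))=\bigoplus_{j\geq0}\kappa^jH^1(\PP^1,\cO(m+j))$. On $Y'$ we have $\Delta_1=\dots=\Delta_{n-2}=1$, and we can take $z_a=e_n/w_{n-1}$ and $z_b=-e_{n-1}/w_n$. The three classes become
$$\frac{-1}{w_{n-1}w_n},\qquad\frac{-1}{w_{n-1}^2w_n},\qquad\frac{-2\kappa}{w_{n-1}w_n},$$
which are nonzero.
\end{proof}

Let $Z=\{([w],\alpha,u)\mid\alpha w=0,\ u\in\C w\}$. It is smooth, and it maps properly and birationally onto the normal variety of (F1). Since $Z$ is the total space of $\cO_Y(-1)$, Lemma \ref{cohomology} gives
\begin{equation}\label{Z}
H^0(Z,\cO)=\C[\alpha,u]/(\langle\alpha u\rangle+I_n(\alpha)),\qquad H^i(Z,\cO)=0\ \text{ for }i>0.
\end{equation}

\section{Multiple points and interpolation}

Let $\mathcal P$ be the space of polynomial maps $W\to E$ of degree $\leq k-1$. The pairs $(x,q)\in W^k\times\mathcal P$ such that $x$ is a strict $k$-multiple point of $q$ form a vector bundle over the space of distinct points. Its closure $\cD^k$, with the reduced structure, is an irreducible algebraic variety.

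\begin{definition}
An \emph{interpolant} of a family $f_s$ is a holomorphic germ $(s,x)\mapsto q_{s,x}\in\mathcal P$ such that $q_{s,x}(x_i)=f_s(x_i)$ for $1\leq i\leq k$.
\end{definition}

Interpolants are found by Newton's method. For $k=3$, use Hadamard's lemma twice to write
$$f(y)=f(x_1)+a(y)(y-x_1),\qquad a(y)=a(x_2)+a'(y)(y-x_2),$$
and take $q(y)=f(x_1)+a(x_2)(y-x_1)+a'(x_3)(y-x_2)(y-x_1)$. The same procedure works for every $k$. A canonical choice is the Kergin interpolant \cite{Ke}.

\begin{prop}\label{pullback}
Let $q$ be an interpolant of $f_s$ and let $\Phi(s,x)=(x,q_{s,x})$. Then $D^k(f_s)=\Phi^{-1}(\cD^k)$, as complex spaces. If $\Phi$ is a submersion, then $D^k(f_s)$ is the reduced closure of the strict $k$-multiple points.
\end{prop}

\begin{proof}
The strict $k$-multiple points of $f_s$ are the preimage by $\Phi$ of the strict points of $\cD^k$. Taking preimages by a submersion preserves closures and reducedness. So the second assertion follows from the first, and M1 gives the first whenever the unfolding is stable and $\Phi$ is a submersion.

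In general, extend $f_s$ to a stable unfolding $f_{s,t}$. We can extend $q$ to an interpolant $q_{s,t,x}$ of it: if $\tilde q$ is any interpolant, take $q_{s,x}+\tilde q_{s,t,x}-\tilde q_{s,0,x}$. The family $f_{s,t}+P$, with $P\in\mathcal P$, is again stable, and its interpolant $q_{s,t,x}+P$ defines a submersion. Now set $t=0$, $P=0$ and apply M2.
\end{proof}

\section{The triple point ideal}\label{triple}

Let $k=3$ and let $q$ be an interpolant of $f$. We denote the midpoints of the triangle by
$$m_1=\tfrac12(x_2+x_3),\qquad m_2=\tfrac12(x_1+x_3),\qquad m_3=\tfrac12(x_1+x_2),$$
and we put
$$u=m_2-m_1,\qquad v=m_3-m_1,\qquad\alpha=dq(m_3),\qquad B=d^2q.$$
Since $q$ is quadratic, $dq(m_1+y)=\alpha+B(y-v)$ and
\begin{equation}\label{sides}
\begin{aligned}
q(x_2)-q(x_1)&=dq(m_3)(x_2-x_1)=-2\alpha u,\\
q(x_3)-q(x_1)&=dq(m_2)(x_3-x_1)=-2g,\quad\text{where }g=\alpha v+B(u-v,v).
\end{aligned}
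\end{equation}

If $p=n$, let $\nu(y)=\det dq(y)$. If $p=n+1$, let $\nu(y)=(\nu_j(y))$ be the row of signed maximal minors of $dq(y)$, so that $\nu(y)\cdot e=\det(dq(y)\,|\,e)$ for $e\in E$. Define linear forms $L_j$ and symmetric bilinear forms $H_j$ on $W$ by
$$L_j=\int_0^1d\nu_j(m_1+\tau u)\,d\tau,\qquad H_j=\int_0^1\tau(1-\tau)\,d^2\nu_j(m_1+\tau u)\,d\tau.$$
The integrands are polynomials, and $L(u)=\nu(m_2)-\nu(m_1)$. If $p=n+1$, we attach to each $z\in W$ the 2-form
$$\Omega(z)=\sum_{j=1}^{n+1}\big(L_j\wedge B_j(z)+H_j(z)\wedge B_j(u-2v)\big).$$
For a constant $(n-2)\times p$ matrix $C$, let $\sigma_C(z)\in\bigwedge^nW^*=\C$ be the exterior product of $\Omega(z)$ with the rows of $C\alpha$. For $\xi\in W^*$, let $z_{C,\xi}\in W$ be the vector of cofactors given by $\eta(z_{C,\xi})=\det(\xi;\eta;C\alpha)$.

\begin{definition}\label{generators}
For $p=n$ or $p=n+1$, let $J^3(f)\subseteq\cO_{3n}$ be the ideal generated by:
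\begin{itemize}
\item[(a)] the components of $f(x_2)-f(x_1)$ and $f(x_3)-f(x_1)$;
\item[(b)] the components of $\nu(m_1)$, $\nu(m_2)$ and $\nu(m_3)$;
\item[(c)] the determinants $\det(L_j;\alpha_I)$, where $\alpha_I$ is any set of $n-1$ rows of $\alpha$;
\item[(d)] if $p=n+1$, the functions $\sigma_C(u)$ and $\sigma_C(z_{C,\xi})$, for all constant $C$ and $\xi$.
\end{itemize}
\end{definition}

The functions in (d) are polynomial in $C$ and $\xi$, so their coefficients form a finite list of generators. The same definition applies to families.

\begin{ex}
Let $f(X,Y)=(X^2,Y^2,XY)$ be the double cone. Here $q=f$ and $\nu=(-2Y^2,-2X^2,4XY)$. We find $\sum_jd\nu_j(y)\wedge B_j(z)=12\det(z,y)$, and hence
$$\sigma(z)=4\det(z,x_1+x_2+x_3).$$
Thus (d) says that $x_1+x_2+x_3=0$. Modulo this equation, the other generators span the quadratic monomials in the coordinates of each single $x_i$. The quotient $\cO_6/J^3(f)$ has Hilbert function $(1,4,1)$ and length $3!$, in agreement with the single triple point of the Steiner surface. The generators (a), (b) and (c) have no linear terms, so (d) cannot be omitted.
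\end{ex}

The following identity accounts for the generators (d).

\begin{lem}\label{identity}
Let $p=n+1$. At any point where $\alpha u=0$ and $g=0$, we have
$$\Omega(z)(u,z)=L(u)\cdot B(z,z)\qquad\text{for all }z\in W.$$
\end{lem}

\begin{proof}
Apply the identity $\nu\cdot dq=0$, at the point $m_1+y$, to the vectors $u$ and $v$. For all $y\in W$ we obtain
$$\nu(m_1+y)\cdot B(y-v,u)=0,\qquad\nu(m_1+y)\cdot B(y-u,v)=0.$$
Consider the following functions of $\tau$, with the derivatives of $\nu$ taken at $m_1+\tau u$:
$$a=\partial_z^2\nu\cdot B(u,u),\quad b=\partial_z^2\nu\cdot B(u,v),\quad c=\partial_z\nu\cdot B(z,u),\quad e=\partial_z\nu\cdot B(z,v).$$
Differentiating the two identities twice in the direction $z$, at $y=\tau u$, gives
$$\tau a+2c=b,\qquad2e=(1-\tau)b.$$
By the definition of $\Omega$,
$$\Omega(z)(u,z)-L(u)\cdot B(z,z)=\int_0^1\big(-c+\tau(1-\tau)(c'-2e'-a+2b)\big)\,d\tau.$$
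After integrating the terms in $c'$ and $e'$ by parts, the integrand becomes
$$-(1-\tau)(\tau a+2c)-2(2\tau-1)e+2\tau(1-\tau)b=(1-\tau)b\,\big(-1-(2\tau-1)+2\tau\big),$$
which is zero.
\end{proof}

\subsection*{The universal triple point space}
For the moment $p\geq n$ is arbitrary. The functions $m_1,q(0),u,v,\alpha,B$ are coordinates on $W^3\times\mathcal P$. By \eqref{sides}, $\cD^3=W\times E\times\cD$, where $\cD$ is the closure of
$$\{\alpha u=0,\ g=0,\ u\neq0,\ v\neq0,\ u\neq v\}$$
in the spectrum of $S=\C[u,v,\alpha,B]$. Let $\kp\subseteq S$ be the ideal of $\cD$.

Let $U$ be the product of $Z$ with the affine spaces of $v$ and $B$. On $U$ we write $u=sw$. We describe the chart $w_1=1$, the others being analogous. Put $v=tw+v'$, with $v'\in\langle e_2,\dots,e_n\rangle$. Then
\begin{equation}\label{local}
g=N\zeta,\qquad\zeta=(t(s-t),v'_2,\dots,v'_n),
\end{equation}
where $N$ has first column $B(w,w)$, and its $i$th column, for $i\geq2$, is
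$$\alpha e_i+(s-2t)B(w,e_i)-B(v',e_i).$$
The entries of $N$, together with $s,t,v'$, are part of a system of coordinates on the chart. In particular, the map $(N,\zeta)$ is flat.

Let $T$ be defined by $\zeta=0$. It is the reduced union of $\{v=0\}$ and $\{v=u\}$, so it is defined on all of $U$. Let $K$ be defined by the ideal sheaf $\sI=\langle g\rangle+I_n(N)$.

\begin{lem}\label{K}
$K$ is the reduced closure of $V(g)\setminus T$. It is irreducible of codimension $p$, it has rational singularities and it maps birationally onto $\cD$. Moreover, $\sI\cap\sI_T=\langle g\rangle$.
\end{lem}

\begin{proof}
The last assertion follows from (F1) and flatness. On each chart, let $\pi\colon K'\to K$ be the base change by $(N,\zeta)$ of the resolution $Z$ of the variety in (F1). By \eqref{Z} and flatness, $R\pi_*\cO_{K'}=\cO_K$. The space $K'$ is covered by overlapping charts, each the product of an affine space with $\{t(s-t)=a\}$ or with $\{t(s-t)=ab\}$. So $K'$ is integral and has rational singularities. Hence $K$ is integral, and (F4) applies because $\pi$ is an isomorphism off $T$.

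Off $T$ we have $\sI=\langle g\rangle$. This identifies $K$ and shows that its local definitions glue. Finally, the open subset $u\neq0$ of $K\setminus T$ maps isomorphically onto the set whose closure is $\cD$.
\end{proof}

Put $\sJ=\sI\cO_T$. From Lemma \ref{K} and \eqref{Z} we obtain
\begin{equation}\label{reduction}
H^0(U,\sI)=\kp/(\langle\alpha u\rangle+I_n(\alpha)),\qquad0\to\langle g\rangle\to\sI\to\sJ\to0.
\end{equation}
On $T$ we have $v=tw$, where $s$ and $t$ are global sections of $\cO(-1)$ and $t^2=st$. Hence, for any vector bundle $\mathcal G$ on $\PP(W)$,
\begin{equation}\label{T}
H^i(T,\mathcal G)=\bigoplus_{j\geq0}\ \bigoplus_{l=0,1}s^jt^l\,H^i(Y,\mathcal G(j+l))\otimes\C[B].
\end{equation}
In particular, $\cO_T(-1)$ and $\cQ(-1)|_T$ have no higher cohomology.

From here to the end of the section, $p\leq n+1$.

\begin{lem}\label{koszul}
The sheaf $\langle g\rangle$ has no higher cohomology, and $H^0(U,\langle g\rangle)$ is generated over $S$ by the components of $g$.
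\end{lem}

\begin{proof}
By \eqref{Z}, the terms of the Koszul complex of $g$ have no higher cohomology. If $p=n$, the complex is a resolution and the claim follows.

Let $p=n+1$. By (F3), the only homology in positive degree is $\mathcal H_1=\mathscr Ext^n(\cO/\langle g\rangle,\cO)$. The sheaf $\sI_T/\langle g\rangle$ is supported on $K$, which has codimension $n+1$. Therefore $\mathcal H_1=\mathscr Ext^n(\cO_T,\cO)$ is the determinant of the normal bundle of $T$. Now $T$ is cut out by $v\bmod w$, a section of $\cQ$, followed by $t(s-t)$, a section of $\cO(-2)$. So $\mathcal H_1\cong\cO_T(-1)$, which has no higher cohomology. The same is true of the sheaf of 1-boundaries, which is resolved by the rest of the complex. Thus the kernel of $g\colon\cO_U^p\to\langle g\rangle$ has no higher cohomology, and both claims follow.
\end{proof}

On $T$, put $\mu=\alpha+(s-2t)B(w)$. Then
\begin{equation}\label{mu}
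N|_T=(B(w,w),\mu e_2,\dots,\mu e_n),\qquad\mu w=(s-2t)B(w,w).
\end{equation}
Let $\cN\subseteq E\otimes\cO_T$ be the subsheaf generated by $B(w,w)$ and the image of $\mu$. The columns of $N$ are a local basis of it, and there is an exact sequence
\begin{equation}\label{N}
0\to\cO_T(-3)\xrightarrow{B(w,w)}\cN(-1)\to\cQ(-1)|_T\to0,
\end{equation}
whose second map sends $\mu z$ to the class of $z$.

\begin{lem}\label{minors}
On $T$ we have $tL(w)=-\nu(m_1)$. If $p=n$, then $L(w)\colon\cO_T(-1)\to\sJ$ is an isomorphism. If $p=n+1$, there is an exact sequence
\begin{equation}\label{HB}
0\to\cN(-1)\to E\otimes\cO_T(-1)\xrightarrow{L(w)}\sJ\to0.
\end{equation}
\end{lem}

\begin{proof}
Let $\delta$ be the determinant, or the row of signed maximal minors, of $N$. Recall that $sL(w)=\nu(m_2)-\nu(m_1)$, and that $\nu(m_3)=0$ on $U$.

On the component $t=0$ we have $m_1=m_3$ and $dq(m_2)=\mu$. So $\nu(m_1)=0$, and $\nu(m_2)=s\delta$ by \eqref{mu}. On the component $t=s$ we have $m_2=m_3$ and $dq(m_1)=\mu$. So $\nu(m_2)=0$ and $\nu(m_1)=-s\delta$. In both cases $L(w)=\delta$ and $tL(w)=-\nu(m_1)$. Since $N$ is a generic matrix on $T$, its determinant is a nonzerodivisor if $p=n$, and \eqref{HB} is its Hilbert-Burch resolution if $p=n+1$.
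\end{proof}

\begin{thm}\label{main}
Let $f\colon(\C^n,0)\to(\C^p,0)$ be a finite map germ of any corank, with $p=n$ or $p=n+1$. Then $I^3(f)=J^3(f)$. The same holds for families.
\end{thm}

\begin{proof}
Let $J\subseteq S$ be the ideal generated by $\alpha u$, $g$ and the polynomials (b), (c), (d). By Proposition \ref{pullback} and \eqref{sides}, it suffices to prove that $J=\kp$.

We first rewrite (d) on the reduced space $V(g)=K\cup T$, where $s\neq0$ is dense. By Lemma \ref{identity}, $\Omega(z)(w,z)=L(w)\cdot B(z,z)$. Polarizing, $\Omega(w)(w,z)=2L(w)\cdot B(w,z)$. In the notation of \eqref{za} we have $\sigma_C(z)=\Omega(z)(w,z_a)$ and $z_{C,\xi}=\xi(w)z_a-\xi(z_a)w$. Hence
\begin{equation}\label{lifts}
\begin{aligned}
\sigma_C(u)&=L(w)\cdot\phi_a,&\phi_a&=2sB(w,z_a),\\
\sigma_C(z_{C,\xi})&=L(w)\cdot\psi_a,\qquad&\psi_a&=\xi(w)B(z_a,z_a)-2\xi(z_a)B(w,z_a).
\end{aligned}
\end{equation}

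Now we show that $J\subseteq\kp$. At a strict triple point, each $dq(m_i)$ kills a side of the triangle, so (b) vanishes. Then $L(u)=0$ and $\alpha u=0$ with $u\neq0$, so (c) vanishes. By \eqref{lifts}, so does (d).

For the opposite inclusion, note that $J$ contains $\alpha u$, $I_n(\alpha)$ and $g$. By \eqref{reduction} and Lemma \ref{koszul}, we only need to show that $J$ maps onto $H^0(T,\sJ)$.

By \eqref{T} and Lemma \ref{cohomology}, the $S$-module $H^0(T,\cO(-1))$ is generated by $s$, $t$ and the $\omega_I$. On $T$ we have
$$sL(w)=\nu(m_2)-\nu(m_1),\qquad tL(w)=-\nu(m_1),\qquad\omega_IL_j(w)=\det(L_j;\alpha_I).$$
So the image of $J$ contains $L_j(w)H^0(T,\cO(-1))$ for every $j$. If $p=n$, Lemma \ref{minors} ends the proof.

Let $p=n+1$. By \eqref{HB}, it remains to see that the images of the elements (d) under the connecting map
$$\partial\colon H^0(T,\sJ)\to H^1(T,\cN(-1))$$
generate the target. Since $H^1(T,\cQ(-1))=0$, the sequence \eqref{N} gives a surjection
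$$\iota\colon H^1(T,\cO(-3))\to H^1(T,\cN(-1)).$$
By \eqref{T} and Lemma \ref{cohomology}, its source is generated by the classes $\gamma_{C,\xi}$, $s\epsilon_C$ and $t\epsilon_C$. Substituting $z_b=z_a+\epsilon_{ab}w$ in \eqref{lifts}, and using \eqref{mu}, we get
\begin{align*}
\psi_b-\psi_a&=-\epsilon_{ab}\,\xi(z_a+z_b)\,B(w,w),\\
\phi_b-\phi_a&=2s\,\epsilon_{ab}\,B(w,w),\\
\mu z_b-\mu z_a&=(s-2t)\,\epsilon_{ab}\,B(w,w).
\end{align*}
The first two equalities say that $\partial\sigma_C(z_{C,\xi})=-\iota(\gamma_{C,\xi})$ and $\partial\sigma_C(u)=2\iota(s\epsilon_C)$. Since the $\mu z_a$ are sections of $\cN(-1)$, the third says that $\iota(s\epsilon_C)=2\iota(t\epsilon_C)$. So the elements (d) give all the generators of $H^1(T,\cN(-1))$.
\end{proof}

In particular, $J^3(f)$ does not depend on the interpolant, on the coordinates or on the order of the three points.

\section{Multiple points of equidimensional germs}

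Let $f\colon(\C^n,0)\to(\C^n,0)$ be finite and singular. Choose a matrix $a$ with $f(y)-f(x_0)=a(x_0,y)(y-x_0)$, and let $b=\det a$. We regard
$$f^+_{x_0}(y)=(f(y),b(x_0,y))$$
as a family of maps $\C^n\to\C^{n+1}$ with parameter $x_0$. Its ideal $I^k(f^+_{x_0})$ lives in the variables $x_0,x_1,\dots,x_k$.

\begin{thm}\label{iteration}
For every $k\geq2$,
$$I^{k+1}(f)=I^k(f^+_{x_0})+\langle f(x_1)-f(x_0),\ b(x_0,x_1)\rangle.$$
\end{thm}

\begin{proof}
By M2, we may replace $f$ by the family $f+P$, where $P$ runs over the polynomial maps of degree $\leq k$, and extend $a$ accordingly. We omit $P$ from the notation. By Proposition \ref{pullback}, both $D^k(f)$ and $D^{k+1}(f)$ are now reduced closures of their strict points.

At a strict point $(x_0,\dots,x_k)$ we have $b(x_0,x_i)=0$ for $i\geq1$. So $(x_1,\dots,x_k)$ is a strict multiple point of $f^+_{x_0}$, and the right hand side is contained in $I^{k+1}(f)$.

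By Proposition \ref{pullback}, both sides contain $I^k(f)$, in the variables $x_1,\dots,x_k$. Hence we may compare them in
$$A=\Lambda\{x_0\}/\langle f(x_0)-f(x_1)\rangle,\qquad\text{where }\Lambda=\cO_{D^k(f)}.$$
This algebra is finite and free over $\Lambda$. Let $G\in A$ come from $I^{k+1}(f)$. By (F5), $G(x_0)=\ell(b(x_0,\cdot))$ for some $\ell\in\Hom_\Lambda(A,\Lambda)$.

The space $D^k(f)$ is finite over the target of the unfolding, and all its components have the dimension of this target. So a general point of $D^k(f)$ is strict, and the fibre of $f$ through it consists of regular points $y_1,\dots,y_d$. At such a point, $\ell(h)=\sum\ell_ih(y_i)$ for some numbers $\ell_i$. Since $b(y_i,y_j)=0$ for $i\neq j$, we get
$$G(y_i)=\ell_i\det df(y_i).$$
As $G$ vanishes on strict $(k+1)$-tuples, $\ell_i=0$ unless $y_i$ is one of $x_1,\dots,x_k$. Thus $\ell$ kills every function which vanishes at $x_1,\dots,x_k$.

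Take $h=b(x_0,\cdot)+P'$, where $P'$ runs over the scalar polynomials of degree $\leq k-1$. By Proposition \ref{pullback}, $D^k(f,h)$ is the reduced closure of its strict points. These map submersively to the strict points of $D^k(f)$, because $P'$ takes arbitrary values at $k$ distinct points. By the previous paragraph, $\ell(h)-h(x_1)\ell(1)$ vanishes on a dense subset of $D^k(f,h)$, so it belongs to $I^k(f,h)$. Setting $P'=0$, we conclude that $G-b(x_0,x_1)\ell(1)$ lies in the image of $I^k(f^+_{x_0})$.
\end{proof}

Theorems \ref{main} and \ref{iteration} together give the following.

\begin{cor}\label{quadruple}
For any finite singular germ $f\colon(\C^n,0)\to(\C^n,0)$, the ideal $I^4(f)$ is generated by $f(x_1)-f(x_0)$, $b(x_0,x_1)$ and the generators {\rm(a)--(d)} of $J^3(f^+_{x_0})$.
\end{cor}

\section{Properties of the triple point space}

\begin{thm}\label{rational}
\begin{enumerate}
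\item If $p=n$, then $\cD$ has rational singularities.
\item If $p=n+1$, then the normalization $\widehat\cD$ of $\cD$ has rational singularities. The locus where $\cD$ is not normal and the locus where it is not Cohen-Macaulay are both equal to
$$\Gamma=\{u=v=0,\ \dim\ker\alpha\geq3\}.$$
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma \ref{K}, the normalization of $\cD$ is $\Spec H^0(K,\cO)$. From \eqref{Z}, \eqref{reduction} and Lemma \ref{koszul} we get
$$H^0(K,\cO)/\cO_\cD\cong H^1(T,\sJ),\qquad H^i(K,\cO)\cong H^{i+1}(T,\sJ)\ \text{ for }i>0.$$
If $p=n$, all these groups vanish by Lemma \ref{minors}, and (1) follows from (F4).

If $p=n+1$, the sequences \eqref{N} and \eqref{HB} give $H^i(T,\sJ)\cong H^{i+1}(T,\cO(-3))$ for $i>0$. By \eqref{T} and Lemma \ref{cohomology}, this vanishes for $i\geq2$. So $\widehat\cD$ has rational singularities, and the non-normal locus is the support of the $S$-module $H^2(T,\cO(-3))$.

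The only fibres of $T\to\Spec S$ of positive dimension are the spaces $\PP(\ker\alpha)$ over $u=v=0$. Hence the support is contained in $\Gamma$. Near a point of $\Gamma$ where $\dim\ker\alpha=3$, the second direct image is right exact, so the module maps onto $H^2(\PP^2,\cO(-3))\neq0$. Such points are dense in $\Gamma$, so the support is $\Gamma$. Finally, if $\Gamma$ is not empty, it has codimension $(2n+12)-(2n+2)=10$ in $\cD$. Thus $\cD$ is regular in codimension one, and by Serre's criterion it is not Cohen-Macaulay along $\Gamma$.
\end{proof}

The pullback of a Cohen-Macaulay space along a map of manifolds is Cohen-Macaulay if it has the expected dimension, since it is then cut out in a product by a regular sequence. We apply this to the map $\Phi$ of Proposition \ref{pullback}.

\begin{cor}
Let $f\colon(\C^n,0)\to(\C^n,0)$ be finite of degree $d$. Then $D^3(f)$ is empty or Cohen-Macaulay, and it is flat of degree $d(d-1)(d-2)$ over the target.
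\end{cor}

\begin{proof}
$D^3(f)$ is finite over the target, so it is empty or has the expected dimension $n$. It is therefore Cohen-Macaulay, and hence flat. The degree is read off at a regular value.
\end{proof}

\begin{definition}
For a finite germ $f\colon(\C^n,0)\to(\C^{n+1},0)$, let $\widehat D^3(f)\to D^3(f)$ be the pullback by $\Phi$ of the normalization of $\cD^3$.
\end{definition}

Normalization commutes with submersions, and every unfolding of a stable germ is trivial. So the proof of Proposition \ref{pullback} shows that $\widehat D^3(f)$ is the special fibre of the normalization of $D^3(F)$, for any stable unfolding $F$. In particular, it does not depend on the interpolant and it commutes with unfoldings. Theorem \ref{rational} now gives:

\begin{cor}
Let $f\colon(\C^n,0)\to(\C^{n+1},0)$ be finite.
\begin{enumerate}
\item If $\dim D^3(f)=n-2$, then $\widehat D^3(f)$ is Cohen-Macaulay.
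\item If $f$ has corank $\leq2$, then $\widehat D^3(f)=D^3(f)$.
\item If $f$ is stable, then $\widehat D^3(f)$ is the normalization of $D^3(f)$ and has rational singularities. If moreover $f$ has corank $\geq3$, then $D^3(f)$ is not Cohen-Macaulay.
\end{enumerate}
\end{cor}

\section{Triple points in higher codimension}

Now let $p\geq n$ be arbitrary. We grade $S$ by giving weight 1 to $u,v,\alpha$ and weight 0 to $B$. Let $\mathcal Z$ be the $\C[B]$-module of the elements
$$\varphi\in{\textstyle\bigwedge^{n-1}}E^*\otimes S^2W^*\otimes\C[B]$$
such that the contraction of $\varphi(w)$ with $B(w,w)$ is zero. These are the Koszul $(n-1)$-cycles, with quadratic coefficients, on $p$ generic quadrics in $n$ variables. The rank of $\mathcal Z$ determines a Koszul Betti number of these quadrics, and we know no closed description of $\mathcal Z$ for general $n$ and $p$.

\begin{prop}
$\mathcal Z$ is a quotient of the part $\kp_n$ of weight $n$ of $\kp$.
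\end{prop}

\begin{proof}
First we show that $\kp_n$ maps onto $H^0(T,\sJ)_n$. By \eqref{Z} and \eqref{reduction}, it is enough to see that the Koszul complex of $g$ has no homology in degrees $i\geq1$ and weight $n$. We use the coordinates of \eqref{local}. The components of $g$ have weight 2, the first column of $N$ has weight 0 and the other columns have weight 1. By Pieri's rule, the $GL(E)$-types which occur in degree $i$ and weight $n$ have at most $i+1+(n-2i)\leq n$ rows. So a highest weight vector of the homology comes from the Koszul complex of $g_1,\dots,g_n$. This is a regular sequence, and the vector is zero.

Put $\rho=s-2t$. Then $T$ is given by $s^2=\rho^2$, and the involution $(s,\rho)\mapsto(-s,\rho)$ preserves $N|_T$. The odd part of an element of $H^0(T,\sJ)_n$ is therefore $sG$, where $G$ is a polynomial in $\rho$ which lies locally in $I_n(N)$. Its constant term has degree $n-1$ in $\alpha$. It is thus of the form $\varphi(w)(\alpha e_2,\dots,\alpha e_n)$, where $\varphi$ is a section of $\bigwedge^{n-1}E^*\otimes\cO(2)$ which is locally a Koszul boundary. This defines a map $H^0(T,\sJ)_n\to\mathcal Z$.

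Conversely, let $\varphi\in\mathcal Z$. By \eqref{mu}, the function $s\,\varphi(w)(\mu e_2,\dots,\mu e_n)$ does not depend on the chart. It lies in $\sJ$ wherever $B(w,w)\neq0$, since $\varphi$ is a boundary there. It then lies in $\sJ$ everywhere, because the entries of $N$ are nonzerodivisors modulo $I_n(N)$. Its image in $\mathcal Z$ is $\varphi$.
\end{proof}

\begin{open}
Find explicit generators of $I^4(f)$ for germs $(\C^n,0)\to(\C^{n+1},0)$ of arbitrary corank. By Theorem \ref{iteration}, formulas valid in families would also give $I^5$ for equidimensional germs.
\end{open}

\end{document}
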